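\documentclass[leqno,12pt]{article}
\usepackage{amssymb,amsmath,times}

\def \RR {\mathbb R}
\def \cE {\mathcal E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Klartag's Poincar\'e Inequality via Two Flat Charts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Klartag's Poincar\'e-type inequality for a
convex body equipped with a moment map. The third derivatives of the
potential appear as the difference of two matrices, and each of the
two is bounded by a Euclidean integration by parts. The proof uses
neither curvature nor Monge-Amp\`ere regularity theory, and it does
not require the original hypothesis of regularity at infinity.
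\end{abstract}

\section{Introduction}

Klartag \cite{K} showed that a convex body satisfies a Poincar\'e-type
inequality for each suitable transportation of a log-concave measure
onto it. His proof takes place on a toric K\"ahler manifold of twice
the dimension, and the closing remark of \cite{K} asks for a direct
argument. The purpose of this note is to supply one.

\medskip Let $K \subset \RR^n$ be a convex body, by which we mean a
bounded, open, convex set. A smooth, convex function
$\psi: \RR^n \rightarrow \RR$ {\it induces a log-concave transportation
to $K$} if $\nabla \psi(\RR^n) = K$ and if $\det \nabla^2 \psi$ is
positive and log-concave. We abbreviate
$$ H = \nabla^2 \psi, \qquad \rho = \det H, \qquad d \mu = \rho(x) \, dx. $$
Thus $\nabla \psi$ is a diffeomorphism from $\RR^n$ onto $K$, and it
carries $\mu$ to the Lebesgue measure on $K$. At each point
$x \in \RR^n$ we measure symmetric matrices $S$ in the Euclidean norm
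$$ \| S \| = \left| H^{-1/2} S H^{-1/2} \right|_{HS}
 = \sqrt{ \Tr \left[ (H^{-1} S)^2 \right] }. $$
For $\xi \in \RR^n$, let $\partial_\xi H = ( \sum_k \psi_{ijk} \xi^k )_{i,j}$
be the derivative of $H$ in the direction $\xi$. For
$y = \nabla \psi(x) \in K$ and $U \in \RR^n$ put
\begin{equation}
 Q_{\psi,y}(U) = \sup \left \{ 4 \langle H U, \xi \rangle^2 \ ; \
 \xi \in \RR^n, \ \| \partial_\xi H \| \leq 1 \right \} \in [0, \infty],
 \label{eq_Q}
\end{equation}
with $H$ and $\partial_\xi H$ evaluated at $x$. This is the form
$Q_{\psi,y}$ of \cite{K}, since in the index notation used there,
$$ \| \partial_\xi H \|^2 = \sum_{i,j,k,\ell,m,p} \xi^i \xi^j
 \psi^{\ell m} \psi_{jkm} \psi^{kp} \psi_{i \ell p} = Q^*_{\psi,y}(\xi). $$

\begin{theorem} Let $K \subset \RR^n$ be a convex body and let $\psi$
induce a log-concave transportation to $K$. Then every Lipschitz
function $f: K \rightarrow \RR$ with $\int_K f = 0$ satisfies
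$$ \int_K f^2 \leq \int_K Q_{\psi,y}(\nabla f(y)) \, dy. $$
\label{thm_main}
\end{theorem}

This is Theorem 1.4 of \cite{K}, the main result of that paper for
arbitrary convex bodies, with one hypothesis fewer: we do not assume
that $\psi$ is ``regular at infinity''. (The inequalities for the
orthant in \cite{K} already have a short proof in Section 6 of that
paper, and we do not revisit them.)

\medskip The idea is as follows. For a function $u$, consider the vector
field $w = H^{-1} \nabla u$. Differentiating $Hw = \nabla u$ gives
\begin{equation}
 H \, Dw = \nabla^2 u - \partial_w H, \label{eq_key}
\end{equation}
where $Dw = (\partial_j w^i)_{i,j}$ is the Jacobian matrix. The
Euclidean Bochner formula in $\RR^n$ bounds the $L^2$-norm of $H \, Dw$
by that of the divergence of $w$. The same formula in $K$ gives the
same bound for $\nabla^2 u$. The triangle inequality then bounds
$\partial_w H$, with a factor $2$ whose square is the $4$ in
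(\ref{eq_Q}). The first bound needs a domain that is convex in
$\RR^n$, and the second needs a domain whose image in $K$ is convex. We
use the two kinds of domains alternately, and observe that the
corresponding Neumann solutions have a common limit.

\medskip Let us compare this with earlier work. Kolesnikov \cite{Ko}
computed the Bakry-\'Emery tensor of the metric $H$, and noted that its
Riemannian Hessian is the average of two flat Hessians. The simplest
previous route to the inequality that we know of is due to Klartag and
Kolesnikov \cite{KK}, who treat test functions of the form
$F(\nabla^2 \psi)$ without regularity at infinity. They derive a
pointwise $\Gamma_2$-inequality by a tensor computation, dualize it
when the metric is complete, and then remove the completeness
assumption with the help of the regularity theory of mass transport.
Kolesnikov and Milman \cite{KM} use a Riemannian Brascamp-Lieb
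inequality, and they too need an additional argument because the metric
is not known to be complete or geodesically convex. In the proof below,
the tensor computation is replaced by (\ref{eq_key}), and the function
$\psi$ is never approximated.

\medskip Several ingredients are borrowed. Lemma \ref{lem_flat} is a
weighted form of a classical inequality, see Grisvard
\cite[Section 3.1.1]{G}. The idea of applying Bochner's formula to $w$
at both ends of a transportation, which is the content of Lemma
\ref{lem_two}, appears in Han and Zhu \cite{HZ}, together with
(\ref{eq_key}). They use it for spectral gap and stability estimates,
and refer to Kolesnikov, Livshyts and Rotem for the square at the
target end. See also Letrouit and Manole \cite{LM} for a related use of
the Bochner and Reilly formulae. The final duality step is the usual
one, as in \cite{K}. What we have not found in the literature is the
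combination of the two separate bounds through an alternating
exhaustion, which yields Theorem \ref{thm_main}.

\medskip Section \ref{sec2} contains the two bounds, and Section
\ref{sec3} completes the proof of Theorem \ref{thm_main}. Section
\ref{sec4}, which is not needed for the theorem, deals with weights.
Smooth always means $C^\infty$, and a {\it smooth domain} is a bounded,
connected, open set with a smooth boundary. Its outer unit normal is
denoted by $N$.

\section{Bochner's Formula in Two Charts}
\label{sec2}

For a measure $dm = e^{-V} dx$ and a vector field $w$ we write
$$ \dv_m w = e^{V} \dv (e^{-V} w) = \dv w - \langle \nabla V, w \rangle. $$

\begin{lemma} Let $\Omega \subset \RR^n$ be a convex, smooth domain. Let
$V$ be a convex function and let $w$ be a vector field, both smooth in
$\overline{\Omega}$. If $w$ is tangent to $\partial \Omega$, then for
$dm = e^{-V} dx$,
$$ \int_\Omega \Tr \left[ (Dw)^2 \right] dm \leq \int_\Omega (\dv_m w)^2 \, dm. $$
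\label{lem_flat}
\end{lemma}

\emph{Proof:} By the product rule,
$\dv ((Dw) w) = \Tr [ (Dw)^2 ] + \langle \nabla \dv w, w \rangle$, and so
\begin{equation}
 \dv_m \big( (Dw) w \big) - \langle \nabla \dv_m w, w \rangle
 = \Tr \left[ (Dw)^2 \right] + \langle (\nabla^2 V) w, w \rangle.
 \label{eq_flat}
\end{equation}
The last term is non-negative. Since $\langle w, N \rangle = 0$ on
$\partial \Omega$, the divergence theorem shows that the $m$-integral of
the left-hand side equals
$$ \int_{\partial \Omega} \langle (Dw) w, N \rangle e^{-V}
 + \int_\Omega (\dv_m w)^2 \, dm. $$
Differentiating $\langle w, N \rangle = 0$ along the tangent vector $w$,
we get $\langle (Dw) w, N \rangle = -\langle \partial_w N, w \rangle$,
which is non-positive because $\Omega$ is convex. \hfill $\square$

\medskip We apply the lemma once in $\RR^n$ and once in $K$. Set
$Lu = \dv_\mu (H^{-1} \nabla u)$.

\begin{lemma} Let $\Omega \subset \RR^n$ be a smooth domain, let $u$ be
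smooth in $\overline{\Omega}$, and assume that $w = H^{-1} \nabla u$ is
tangent to $\partial \Omega$.
\begin{enumerate}
\item[(a)] If $\Omega$ is convex, then
$\displaystyle \int_\Omega \| \nabla^2 u - \partial_w H \|^2 d\mu
 \leq \int_\Omega (Lu)^2 d\mu$.
\item[(b)] If $\nabla \psi(\Omega)$ is convex, then
$\displaystyle \int_\Omega \| \nabla^2 u \|^2 d\mu \leq \int_\Omega (Lu)^2 d\mu$.
\end{enumerate}
\label{lem_two}
\end{lemma}

\emph{Proof:} By (\ref{eq_key}) we have
$\Tr [ (Dw)^2 ] = \| \nabla^2 u - \partial_w H \|^2$. Hence (a) is Lemma
\ref{lem_flat} with the convex function $V = -\log \rho$.

For (b), let $v$ be the push-forward of $w$ under $\nabla \psi$, that is,
$$ v(\nabla \psi(x)) = H(x) w(x) = \nabla u(x). $$
Then $v$ is tangent to the boundary of $\nabla \psi(\Omega)$, and
$Dv = (\nabla^2 u) H^{-1}$ at the point $\nabla \psi(x)$. Therefore
$\Tr [ (Dv)^2 ] = \| \nabla^2 u \|^2$, and by (\ref{eq_key}),
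$$ \dv v = \Tr (H^{-1} \nabla^2 u) = \dv w + \Tr (H^{-1} \partial_w H)
 = \dv w + \langle \nabla \log \rho, w \rangle = Lu. $$
Apply Lemma \ref{lem_flat} to $v$ in $\nabla \psi(\Omega)$ with $V = 0$,
and substitute $y = \nabla \psi(x)$. \hfill $\square$

\section{Alternating Convex Domains}
\label{sec3}

We need two textbook facts on the operator $\rho L = \dv(A \nabla \, \cdot)$,
where $A = \rho H^{-1}$ is smooth, symmetric and positive-definite. See,
e.g., Folland \cite[Chapters 6 and 7]{F}.
\begin{enumerate}
\item[(E1)] If $\Omega$ is a smooth domain and $g$ is smooth in
$\overline{\Omega}$ with $\int_\Omega g \, d\mu = 0$, then there is $u$,
smooth in $\overline{\Omega}$, with $Lu = -g$ in $\Omega$ and
$\langle A \nabla u, N \rangle = 0$ on $\partial \Omega$.
\item[(E2)] If $B$ is a ball, then
$\| \nabla u \|_{C^1(B)} \leq C_{B} \| \nabla u \|_{L^2(2B)}$ for all
smooth $u$ with $Lu = 0$ in the concentric ball $2B$ of twice the
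radius. The constant $C_B$ does not depend on $u$.
\end{enumerate}
Write $\cE$ for the Hilbert space of vector fields on $\RR^n$ with the
scalar product $(w, w') = \int \langle H w, w' \rangle d\mu$, and
$| \cdot |_\cE$ for its norm.

\begin{proposition} Let $g: \RR^n \rightarrow \RR$ be smooth and
compactly supported, with $\int g \, d\mu = 0$. Then there exists a
vector field $w \in \cE$ such that
\begin{equation}
 \int_{\RR^n} \| \partial_w H \|^2 d\mu \leq 4 \int_{\RR^n} g^2 d\mu,
 \label{eq_third}
\end{equation}
and such that for any locally Lipschitz function $h$ with
$H^{-1} \nabla h \in \cE$,
\begin{equation}
 \int_{\RR^n} g h \, d\mu = \int_{\RR^n} \langle \nabla h, w \rangle d\mu.
 \label{eq_weak}
\end{equation}
\label{prop_field}
\end{proposition}

\emph{Proof:} Every compact subset of $K$ lies in a convex, smooth
domain whose closure is contained in $K$. We may thus choose smooth
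domains $\Omega_1 \subset \Omega_2 \subset \ldots$ that contain the
support of $g$ and exhaust $\RR^n$, so that
$$ \Omega_j \ \text{is a ball for odd} \ j, \qquad \qquad
 \nabla \psi(\Omega_j) \ \text{is convex for even} \ j. $$
Let $u_j$ be the solution in $\Omega_j$ provided by (E1). Set
$w_j = H^{-1} \nabla u_j$ in $\Omega_j$ and $w_j = 0$ elsewhere. By the
divergence theorem, for any Lipschitz function $h$ on $\Omega_j$,
\begin{equation}
 \int_{\Omega_j} g h \, d\mu = \int_{\Omega_j} \langle \nabla h, w_j \rangle d\mu.
 \label{eq_weak_j}
\end{equation}
For $i \leq j$, use (\ref{eq_weak_j}) with $h = u_j$, both in $\Omega_i$
and in $\Omega_j$. This gives
$(w_i, w_j) = \int g u_j \, d\mu = (w_j, w_j)$, and hence
$$ | w_i - w_j |_\cE^2 = | w_i |_\cE^2 - | w_j |_\cE^2. $$
The numbers $|w_j|_\cE^2$ are therefore non-increasing, so they
converge, and $(w_j)$ is a Cauchy sequence in $\cE$. Let $w$ be its
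limit. The right-hand side of (\ref{eq_weak_j}) equals
$(H^{-1} \nabla h, w_j)$, and (\ref{eq_weak}) follows.

Next, $L(u_i - u_j) = 0$ in any fixed ball once $i$ and $j$ are large.
By (E2), the fields $\nabla u_j$ converge locally in the $C^1$-norm.
Thus $w_j \rightarrow w$ and $\nabla^2 u_j \rightarrow S$ locally
uniformly, for some field $S$ of symmetric matrices. We apply Lemma
\ref{lem_two}(a) for odd $j$ and Lemma \ref{lem_two}(b) for even $j$.
By Fatou's lemma,
$$ \int_{\RR^n} \| S - \partial_w H \|^2 d\mu \leq \int_{\RR^n} g^2 d\mu
 \qquad \text{and} \qquad
 \int_{\RR^n} \| S \|^2 d\mu \leq \int_{\RR^n} g^2 d\mu. $$
Now (\ref{eq_third}) follows from the triangle inequality. \hfill $\square$

\medskip \emph{Proof of Theorem \ref{thm_main}:} We may assume that
$I = \int_K Q_{\psi,y}(\nabla f(y)) dy$ is finite. The function
$h = f \circ \nabla \psi$ is bounded and locally Lipschitz, with
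$\int h \, d\mu = 0$. Almost everywhere, $\nabla h = HU$ where
$U = (\nabla f) \circ \nabla \psi$.

Let us check that $U \in \cE$. Since $U$ is bounded, it suffices to show
that $\int \psi_{ii} \, d\mu < \infty$ for each $i$. The integral of
$\psi_{ii} \geq 0$ over a line parallel to the $i^{th}$ axis is at most
$\diam(K)$, because $\nabla \psi$ takes values in $K$. The function
$\rho$ is log-concave and integrable, so $\rho(x) \leq C e^{-c|x|}$ for
some $c, C > 0$. By Fubini's theorem,
$\int \psi_{ii} \, d\mu \leq C \diam(K) \int_{\RR^{n-1}} e^{-c|z|} dz < \infty$.

Let $g$ and $w$ be as in Proposition \ref{prop_field}. By (\ref{eq_Q})
and homogeneity,
$\langle HU, w \rangle \leq \frac{1}{2} \sqrt{Q_{\psi, \nabla \psi}(U)} \, \| \partial_w H \|$
wherever $Q_{\psi, \nabla \psi}(U)$ is finite, hence almost everywhere.
From (\ref{eq_weak}), the Cauchy-Schwarz inequality and (\ref{eq_third}),
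\begin{equation}
 \int g h \, d\mu = \int \langle HU, w \rangle d\mu
 \leq \frac{\sqrt{I}}{2} \sqrt{\int \| \partial_w H \|^2 d\mu}
 \leq \sqrt{I} \sqrt{\int g^2 d\mu}.
 \label{eq_dual}
\end{equation}
The admissible functions $g$ are dense among the functions of mean zero
in $L^2(\mu)$. Letting $g \rightarrow h$, we obtain
$\int_K f^2 = \int h^2 d\mu \leq I$. \hfill $\square$

\section{Weighted Measures}
\label{sec4}

The same computation covers the weighted inequality in
\cite[Proposition 3.6]{K}. In this section we only assume that $\psi$ is
smooth, with $H$ positive-definite and $\nabla \psi(\RR^n) = K$. Let
$d\nu = e^{-W} dy$ be a finite measure on $K$, with $W$ smooth. We now
take $d\mu = e^{-V} dx$ with $V = W \circ \nabla \psi - \log \det H$, so
that $\nabla \psi$ carries $\mu$ to $\nu$. As before,
$Lu = \dv_\mu(H^{-1} \nabla u)$. Denote
$$ R(\xi) = \langle (\nabla^2 V) \xi, \xi \rangle
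 + \langle (\nabla^2 W \circ \nabla \psi) H \xi, H \xi \rangle,
 \qquad \Gamma(u) = \langle H^{-1} \nabla u, \nabla u \rangle. $$
By the chain rule, $R/2$ is the quadratic form in condition ($\star$) of
\cite{K}, for the weight $\varphi = W \circ \nabla \psi$. Regularity at
infinity means that there is a linear space $X$ of smooth functions on
$\RR^n$ with the following properties. It contains the constants and is
preserved by $L$ and $\Gamma$. The space $L(X)$ is dense among the
functions of mean zero in $L^2(\mu)$. Finally,
$\int h Lu \, d\mu = -\int \langle \nabla h, H^{-1} \nabla u \rangle d\mu$,
with absolutely convergent integrals, whenever $u \in X$ and either
$h \in X$ or $h = f \circ \nabla \psi$ with $f$ Lipschitz.

\begin{proposition} Assume either that (i) $V$ and $W$ are convex, or
that (ii) $R \geq 0$ and regularity at infinity holds. Then every
Lipschitz function $f: K \rightarrow \RR$ with $\int f d\nu = 0$ satisfies
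$$ \int_K f^2 d\nu \leq \int_K Q_{\psi,y}(\nabla f(y)) \, d\nu(y). $$
\end{proposition}

\emph{Proof:} By a change of variables, the $\nu$-divergence of the
push-forward of a vector field equals the $\mu$-divergence of the field,
at corresponding points. In case (i), Lemma \ref{lem_two} therefore
holds as before, with Lemma \ref{lem_flat} applied to $W$ in part (b).
Section \ref{sec3} goes through with $e^{-V}$ in place of $\rho$.

In case (ii), let $u \in X$ and define $w$ and $v$ as in Lemma
\ref{lem_two}. The field $(Dv) v$ is the push-forward of
$H^{-1} (\nabla^2 u) w$, and by (\ref{eq_key}),
$$ (Dw) w + H^{-1} (\nabla^2 u) w = H^{-1} (2 \nabla^2 u - \partial_w H) w
 = H^{-1} \nabla \Gamma(u). $$
Adding the identities (\ref{eq_flat}) for $(w, \mu)$ and for $(v, \nu)$,
we find that
$$ L \Gamma(u) - 2 \langle \nabla Lu, w \rangle
 = \| \nabla^2 u - \partial_w H \|^2 + \| \nabla^2 u \|^2 + R(w)
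 \geq \frac{1}{2} \| \partial_w H \|^2. $$
The $\mu$-integral of the left-hand side is $2 \int (Lu)^2 d\mu$. Hence
(\ref{eq_third}) holds with $g = -Lu$, and so does (\ref{eq_weak}) for
$h = f \circ \nabla \psi$. We conclude as in (\ref{eq_dual}), using the
density of $L(X)$. \hfill $\square$

\end{document}
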